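\documentclass[a4paper]{amsart}

\usepackage{amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand\themainthm{\Alph{mainthm}}

\newcommand\N{{\mathbb N}}
\newcommand\K{{\mathbb K}}
\newcommand\E{{\mathscr E}}
\DeclareMathOperator{\GKdim}{GKdim}

\begin{document}

\title{Small images of Golod-Shafarevich algebras, by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Smoktunowicz and Bartholdi proved that, over an algebraically closed
  field, an algebra with polynomially many relations in suitably sparse
  degrees has an infinite dimensional quotient of polynomial growth. We
  give a short, self-contained proof in which the only tool is counting
  linear equations.

  The proof is valid over every field, and slightly lowers the bound on
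  the Gelfand-Kirillov dimension. If the relations are finite in number,
  it yields a quotient of linear growth.
\end{abstract}

\maketitle

\section*{Introduction}

\begin{quote}
  \raggedright Must a Golod-Shafarevich algebra have an infinite
  dimensional quotient of polynomial growth?\par
  \raggedleft (a problem of \emph{Zelmanov})
\end{quote}

Consider an algebra with $g$ generators of degree one and $r_k$
homogeneous relations of each degree $k$. It is called a
\emph{Golod-Shafarevich algebra} if $1-gt+\sum_kr_kt^k<0$ for some
$t\in(0,1)$. Such algebras are infinite dimensional~\cite{GS}, and this
is how Golod settled the Kurosh and Burnside problems~\cite{Golod}.

They are in fact very large. For a graded algebra $R$ generated by
finitely many elements of degree one, let $v(n)$ be the dimension of its
part of degree at most $n$. The \emph{Gelfand-Kirillov dimension} of $R$
is $\GKdim R=\limsup_n\log v(n)/\log n$. The growth of $R$ is
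\emph{polynomial} if this number is finite, and \emph{linear} if $v(n)$
lies between two positive multiples of $n$. For a Golod-Shafarevich
algebra, $v$ is exponential.

The problem above, posed in~\cite{Zelmanov}, has a negative answer in
general~\cite{Sgeneric}. Smoktunowicz and Bartholdi~\cite{SB} found that
the answer becomes positive when the relations are few and their degrees
are sparse. We give a new proof of their main theorem, in the following
slightly stronger form.

\begin{mainthm}[sparse relations]\label{thm:main}
  Let $\K$ be any field, let $A=\K\langle x,y\rangle$, and let
  $d\ge50$. For each $k\ge1$, let $D(k)$ be a space of homogeneous
  elements of $A$ of degree $k$. Suppose that every $k$ with $D(k)\neq0$
  satisfies
  \begin{enumerate}\renewcommand\theenumi{A.\arabic{enumi}}
  \item $k\ge18d\log k$;\label{h:1}
  \item $\frac34\,2^m<k\le\frac78\,2^m$ for some $m\in\N$;\label{h:2}
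  \item $k\ge j^{1000}$ whenever $D(j)\neq0$ and $j<2^n<k$ for some
    $n\in\N$;\label{h:3}
  \item $\dim D(k)\le k^d$.\label{h:4}
  \end{enumerate}
  Then $A/\langle D(k)\colon k\ge1\rangle$ has an infinite dimensional
  graded quotient whose Gelfand-Kirillov dimension is at most $41d$.
\end{mainthm}

\begin{mainthm}[finitely many relations]\label{thm:finite}
  If, in addition, only finitely many $D(k)$ are nonzero, then the
  quotient may be chosen of linear growth.
\end{mainthm}

The hypotheses are those of~\cite{SB}, stated contrapositively. In
particular, the degrees in~\eqref{h:2} are the ones that remain after
removing the intervals $2^n-2^{n-3}<k\le2^n+2^{n-1}$ for all $n\ge0$. We
have dropped two assumptions: that $\K$ is algebraically closed, and that
$k\ge12dnj$ in~\eqref{h:3}. The conclusions in~\cite{SB} are,
respectively, dimension at most $45d$ and at most quadratic growth. That
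paper also constructs algebras with prescribed superpolynomial growth, by
a separate argument which we do not revisit.

The original proof builds on the nil algebras of Lenagan and
Smoktunowicz~\cite{LS}. It constructs complementary subspaces
$U(2^n),V(2^n)$ by an induction with seven conditions, extends them to all
degrees through binary expansions, and imposes the relations by means of
Hilbert's Nullstellensatz. With the same apparatus, still over
algebraically closed fields, Smoktunowicz later allowed more
relations~\cite{Sgrowth}, and obtained Noetherian images of linear growth
in the finitely presented case~\cite{Snoeth}. The numerical hypotheses in
those two papers differ from the ones above.

We keep the overall strategy of these works. Our ideal $\E$ is a variant
of the one in~\cite{LS}, with the kernels of our maps $\Pi_s$ in the role
of the spaces $U(2^n)$. From~\cite{SB} we take the idea of treating
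relations of degree $k$ on words of about $d\log k$ long letters, and the
division into two cases in~\S\ref{ss:kill}. Two changes account for the
shorter proof.
\begin{itemize}
\item The auxiliary subspaces and their dimension estimates are replaced
  by one crude count, which is multiplicative under composition
  (Lemma~\ref{lem:windows}). The same count controls both the number of
  relations and the growth.
\item In~\cite{SB}, adjacent blocks of letters are treated by the same
  unknown linear map, which leads to quadratic equations. We alternate
  between two maps and choose one before the other, so that all equations
  are linear (Proposition~\ref{prop:kill}).
\end{itemize}
Towers of substitutions on two letters, dual to the towers used here, also
appear in Gubarev's recent construction of a nil algebra of
Gelfand-Kirillov dimension two~\cite{Gubarev}, which follows an example
due to Zheng. The substitutions there are explicit, and are designed for
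nil relations rather than for arbitrary prescribed ones. No result from
the papers cited is used below.

\subsection*{Notation}
The algebra $A$ is unital, $0\in\N$, and $\log$ is the binary logarithm.
We write $M(k)$ for the set of monomials of degree $k$, $A(k)$ for its
span, and $|u|$ for the degree of a monomial $u$. For a homogeneous ideal
$J$ we put $J(k)=J\cap A(k)$. The ideal generated by a set $E$ is $AEA$.
Given linear forms $\alpha$ on $A(i)$ and $\beta$ on $A(j)$, the form
$\alpha\otimes\beta$ on $A(i+j)$ takes the value $\alpha(u)\beta(v)$ at
$uv$, for $u\in M(i)$ and $v\in M(j)$.

\subsection*{Sketch of the proof of Theorem~\ref{thm:main}}
A \emph{contraction} reads a word in blocks of a fixed length, and turns
each block into a linear combination of $x$ and $y$.
\begin{itemize}
\item In~\S\ref{ss:E} we attach to every sequence of contractions an
  ideal $\E$ of infinite codimension. An element lies in $\E$ if all its
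  multiples are eventually contracted to zero.
\item In~\S\ref{ss:GK} we fix the block lengths. The bound on
  $\GKdim A/\E$ depends on nothing else.
\item In~\S\ref{ss:kill} we show that one contraction can kill
  exponentially many relations, if their degrees lie in a suitable range.
\item In~\S\ref{ss:proof} we halve degrees repeatedly, until the next
  group of relations, originally of degree about $k$, has degree of order
  $d\log k$. The relations are then still polynomially many in $k$, and
  few enough to be killed in one step.
\end{itemize}

For example, let every contraction be $xx\mapsto x$, $xy\mapsto y$,
$yx\mapsto0$, $yy\mapsto0$. The monomials of degree $2^s$ that survive $s$
steps are $x^{2^s}$ and $x^{2^s-1}y$. The ideal $\E$ is then spanned by
the monomials in which $y$ occurs at least twice, and $A/\E$ has the basis
$\{x^i,\,x^iyx^j\}$.

\section{Constructing $\E$ from contractions}\label{ss:E}

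A \emph{contraction of length $N$} is a surjective linear map
$\pi\colon A(N)\to A(1)$. We extend it to a linear map $A\to A$ by
\[\pi(w_1\cdots w_r)=\pi(w_1)\cdots\pi(w_r)\quad(r\ge0,\ w_i\in M(N)),
  \qquad\pi(A(k))=0\quad(N\nmid k).\]
Thus $\pi(A(rN))=A(r)$. Moreover $\pi(ufv)=\pi(u)\pi(f)\pi(v)$ for all
$f\in A$ and all monomials $u,v$ whose degrees are multiples of $N$.

Let $\pi_1,\pi_2,\dots$ be contractions of lengths $N_1,N_2,\dots$, and
put
\[\Pi_s=\pi_s\circ\cdots\circ\pi_1,\qquad P_s=N_1\cdots N_s,\qquad
  c_s=4^{N_1+\cdots+N_s},\]
with $\Pi_0=\mathrm{id}$ and $P_0=c_0=1$. The map $\Pi_s$ sends $A(rP_s)$
onto $A(r)$, and vanishes in degrees not divisible by $P_s$.

\begin{lemma}\label{lem:windows}
  There is a set $\Lambda_s$ of at most $c_s$ linear maps $A\to A$,
  depending only on $\pi_1,\dots,\pi_s$, such that
  \begin{enumerate}\renewcommand\theenumi{\roman{enumi}}
  \item $\Pi_s(AfA)=\sum_{\lambda\in\Lambda_s}A\lambda(f)A$ for all
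    $f\in A$;\label{w:1}
  \item each $\lambda\in\Lambda_s$ maps each $A(k)$ into some $A(k')$
    with $k/P_s\le k'<k/P_s+2$.\label{w:2}
  \end{enumerate}
\end{lemma}
\begin{proof}
  For a contraction $\pi$ of length $N$, call the maps
  $f\mapsto\pi(ufv)$, with $u,v$ monomials of degree less than $N$, the
  \emph{windows} of $\pi$. There are fewer than $4^N$ of them.

  The ideal $AfA$ is spanned by the elements $u_0ufvv_0$, where $u,v$ are
  as above and $u_0,v_0$ are monomials with degrees divisible by $N$. Such
  an element is sent to $\pi(u_0)\pi(ufv)\pi(v_0)$, and the $\pi(u_0)$
  span $A$, as do the $\pi(v_0)$. Hence $\pi(AfA)$ is the ideal generated
  by the images of $f$ under the windows.

  A window either kills $A(k)$ or maps it into $A(k')$ with
  $k'=(k+|u|+|v|)/N$. In the latter case $k'\ge k/N$ and
  $k'-2\le(k-2)/N$.

  Let $\Lambda_s$ consist of all composites
  $\lambda_s\circ\cdots\circ\lambda_1$, with $\lambda_i$ a window of
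  $\pi_i$. Applying the last two paragraphs $s$ times
  gives~\eqref{w:1} and~\eqref{w:2}.
\end{proof}

We now define
\[\E_s=\{f\in A\mid\Pi_s(AfA)=0\}=\bigcap_{\lambda\in\Lambda_s}\ker\lambda,
  \qquad\E=\bigcup_{s\in\N}\E_s.\]

\begin{lemma}\label{lem:E}
  The set $\E$ is a homogeneous ideal, and $A/\E$ is infinite
  dimensional. If $k\le P_s$, then $\dim A(k)/\E(k)\le4c_s$.
\end{lemma}
\begin{proof}
  The $\E_s$ form an ascending chain of ideals. They are homogeneous,
  because $\Pi_s$ sends the homogeneous components that it does not kill
  to distinct degrees. If $A(k)\subseteq\E$, then $A(k)\subseteq\E_s$ for
  some $s$, and so $A(kP_s)\subseteq\E_s$. This is impossible, as
  $\Pi_s(A(kP_s))=A(k)$. Thus $A/\E$ is nonzero in every degree.

  If $k\le P_s$, then $k'\le2$ in Lemma~\ref{lem:windows}\eqref{w:2}. Each
  $\lambda\in\Lambda_s$ therefore has rank at most $4$ on $A(k)$, and the
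  common kernel has codimension at most $4c_s$.
\end{proof}

\section{The growth of $A/\E$}\label{ss:GK}

Let $d$ and the $D(k)$ be as in Theorem~\ref{thm:main}, and let $Y$ be the
set of those $m$ that occur in~\eqref{h:2}. For $m\in Y$, let $L_m$ be the
power of two with
\[10dm\le L_m<20dm.\]

\begin{lemma}\label{lem:sparse}
  We have $L_m\le2^m$ for all $m\in Y$. If $m<n$ both lie in $Y$, then
  $n\ge500m$ and $2^m\le2^n/L_n$.
\end{lemma}
\begin{proof}
  Pick $j$ with $D(j)\neq0$ and $\frac34\,2^m<j\le\frac78\,2^m$. Since $j$
  is an integer, $m\ge3$. By~\eqref{h:1} we get
  $2^m>j\ge18d(m-1)\ge10dm$, so $L_m\le2^m$.

  Pick $k$ in the same way for $n$. Then $j<2^m<k$, so~\eqref{h:3} gives
  $2^n>j^{1000}>2^{1000(m-1)}\ge2^{500m}$. Finally $L_n<20dn\le2^mn$,
  whence $2^mL_n\le4^mn\le2^n$.
\end{proof}

Define the lengths recursively by
\begin{equation}\label{eq:lengths}
  N_{s+1}=\begin{cases}
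    L_m&\text{if }P_s=2^m/L_m\text{ for some }m\in Y,\\
    2&\text{otherwise.}
  \end{cases}
\end{equation}
By Lemma~\ref{lem:sparse}, the intervals $[2^m/L_m,2^m)$, for $m\in Y$,
are disjoint and contained in $[1,\infty)$. So the rule is unambiguous,
and $P_s$ runs through the powers of two, except that for every $m\in Y$
it jumps from $2^m/L_m$ straight to $2^m$. If $P_s=2^p$, then at most $p$
of the lengths $N_1,\dots,N_s$ equal $2$, and the others are the $L_m$
with $m\le p$. Therefore
\begin{equation}\label{eq:cost}
  \log c_s\le4p+40d\sum_{m\in Y,\ m\le p}m.
\end{equation}

\begin{proposition}\label{prop:GK}
  For any contractions with the lengths~\eqref{eq:lengths}, we have
  $\GKdim A/\E\le41d$.
\end{proposition}
\begin{proof}
  By Lemma~\ref{lem:sparse}, the sum in~\eqref{eq:cost} is at most
  $\frac{500}{499}p$. As $d\ge50$, it follows that $c_s\le P_s^{40.2d}$
  for all $s$.

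  Given $k\ge2$, take $s$ minimal with $k\le P_s$. Since
  $N_s\le20d\log P_s$, we have $k\le P_s<20dk\log P_s$, so
  $P_s=k^{1+o(1)}$ as $k\to\infty$. Lemma~\ref{lem:E} now gives
  $\dim A(k)/\E(k)\le k^{40.2d+o(1)}$, and hence
  $\GKdim A/\E\le40.2d+1\le41d$.
\end{proof}

\section{Constructing a contraction from relations}\label{ss:kill}

\begin{proposition}\label{prop:kill}
  Let $N\ge3$ and $e\ge1$ be integers. Let $E\subset A$ be a set of at
  most $2^e/(4N)$ homogeneous elements, all with degrees in
  $[N+e,2N-e]$. Then there is a contraction $\pi$ of length $2N$ such that
  $\pi(AEA)=0$.
\end{proposition}
\begin{proof}
  For each $f\in E$ and all $i,j\in\N$ with $i+j=\deg f-N$, write
  \[f=\sum_{u\in M(i),\ v\in M(j)}u\,f_{u,v}\,v\qquad\text{with }
    f_{u,v}\in A(N).\]
  Let $T\subset A(N)$ be the set of all these $f_{u,v}$. Let
  $Q\subset A(2N)$ be the set of all $ufv$ with $f\in E$ and $u,v$
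  monomials such that $|u|+|v|=2N-\deg f$. In both definitions, for a
  given $f$, the pair $(u,v)$ has a fixed total degree $r\le N-e$. There
  are $(r+1)2^r\le N2^{N-e}$ such pairs, so $T$ and $Q$ each have at most
  $2^{N-2}$ elements.

  Fix a nonzero linear form $\alpha$ on $A(N)$ that vanishes on $T$. For a
  second form $\beta$ on $A(N)$, the conditions
  \[\beta(T)=0,\qquad(\alpha\otimes\beta)(Q)=0,\qquad
    (\beta\otimes\alpha)(Q)=0\]
  amount to at most $3\cdot2^{N-2}$ homogeneous linear equations in $2^N$
  unknowns. As $2^{N-2}\ge2$, they have two linearly independent solutions
  $\beta_x,\beta_y$. The forms $\alpha\otimes\beta_x$ and
  $\alpha\otimes\beta_y$ are then independent too, so
  \[\pi(w)=(\alpha\otimes\beta_x)(w)\,x+(\alpha\otimes\beta_y)(w)\,y
    \qquad(w\in A(2N))\]
  is a contraction.

  Let $f\in E$ and let $u,v$ be monomials. To prove $\pi(ufv)=0$, we may
  assume that $ufv$ has degree $2N\ell$ for some $\ell\ge1$. The
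  coefficient of a monomial $z_1\cdots z_\ell$ in $\pi(ufv)$ is the value
  at $ufv$ of
  \[\alpha\otimes\beta_{z_1}\otimes\alpha\otimes\beta_{z_2}\otimes\cdots
    \otimes\alpha\otimes\beta_{z_\ell}.\]
  Here every factor kills $T$, and every product of two adjacent factors
  kills $Q$. Cut the $2N\ell$ positions into consecutive blocks of length
  $N$, one for each factor. If the positions occupied by $f$ meet three or
  more blocks, then they include a whole block, and
  $ufv\in\sum_{t\in T}A(aN)\,t\,A(bN)$ for some $a,b\in\N$. If not, they
  lie within two adjacent blocks, and $ufv\in A(aN)\,q\,A(bN)$ for some
  $q\in Q$ and $a,b\in\N$. In both cases the coefficient is zero.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:finite}}\label{ss:proof}

In view of Lemma~\ref{lem:E} and Proposition~\ref{prop:GK},
Theorem~\ref{thm:main} is a consequence of the following statement.

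\begin{theorem}\label{thm:choice}
  There are contractions $\pi_1,\pi_2,\dots$ with the
  lengths~\eqref{eq:lengths} such that $\E$ contains every $D(k)$.
\end{theorem}
\begin{proof}
  Suppose that $\pi_1,\dots,\pi_s$ have been chosen. If $N_{s+1}=2$, let
  $\pi_{s+1}$ be any contraction of length $2$. Otherwise $P_s=2^m/L$ with
  $m\in Y$ and $L=L_m$. Let $B$ be the union of bases of the spaces $D(k)$
  with $\frac34\,2^m<k\le\frac78\,2^m$, and put
  \[E=\{\lambda(f)\mid\lambda\in\Lambda_s,\ f\in B\}\setminus\{0\},\qquad
    N=L/2,\qquad e=L/8-1.\]
  We check the hypotheses of Proposition~\ref{prop:kill}.

  By Lemma~\ref{lem:windows}\eqref{w:2}, each element of $E$ is
  homogeneous of some degree $k'$ with $\frac34L<k'<\frac78L+2$. Since $8$
  divides $L$, this gives $N+e\le k'\le2N-e$.

  By~\eqref{h:4}, we have $\#B\le2^{(d+1)m}$. As $P_s<2^m$, only elements
  of $Y$ smaller than $m$ appear in~\eqref{eq:cost}, and by
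  Lemma~\ref{lem:sparse} their sum is at most $m/499$. Using $d\ge50$, we
  get
  \[\#E\le c_s\,\#B\le2^{4m+40dm/499+(d+1)m}\le2^{1.2dm}.\]
  On the other hand, $10dm\le L\le2^m$ gives
  \[\log\frac{2^e}{4N}=\frac L8-2-\log L\ge1.25dm-2-m\ge1.2dm.\]

  Proposition~\ref{prop:kill} thus provides a contraction $\pi_{s+1}$ of
  length $L$ that kills $AEA$. By Lemma~\ref{lem:windows}\eqref{w:1} we
  have $\Pi_s(ABA)=AEA$, so $B\subseteq\E_{s+1}$. Every $m\in Y$ is
  reached at some step, so by~\eqref{h:2} all the $D(k)$ lie in $\E$.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:finite}}
Take the contractions of Theorem~\ref{thm:choice}. Only finitely many
$D(k)$ are nonzero, so a single $\E_s$ contains them all. Put
\[J=\{f\in A\mid\Pi_s(AfA)\subseteq AyA\}.\]
This is a homogeneous ideal containing $\E_s$. It contains no $A(k)$,
because $x^k\in\Pi_s(A(kP_s))$. By Lemma~\ref{lem:windows}, we have
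$f\in J$ exactly when $\lambda(f)\in AyA$ for all $\lambda\in\Lambda_s$.
On $A(k)$, each $\lambda$ imposes at most one linear condition, as $AyA$
has codimension one in every degree. Hence $1\le\dim A(k)/J(k)\le c_s$ for
all $k$, and $A/J$ has linear growth.\qed

\begin{thebibliography}{9}

\bibitem{Golod}
E.~S. Golod, \emph{On nil-algebras and finitely approximable $p$-groups},
Izv. Akad. Nauk SSSR Ser. Mat. \textbf{28} (1964), 273--276.

\bibitem{GS}
E.~S. Golod and I.~R. Shafarevich, \emph{On the class field tower},
Izv. Akad. Nauk SSSR Ser. Mat. \textbf{28} (1964), 261--272.

\bibitem{Gubarev}
V.~Gubarev, \emph{Two-generated algebras of Gelfand-Kirillov dimension
two: a nil algebra and an algebra without maximal nilpotent ideals},
arXiv:2612.50077.

\bibitem{LS}
T.~H. Lenagan and A.~Smoktunowicz, \emph{An infinite dimensional affine
nil algebra with finite Gelfand-Kirillov dimension}, J. Amer. Math. Soc.
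\textbf{20} (2007), 989--1001.

\bibitem{Sgeneric}
A.~Smoktunowicz, \emph{GK-dimension of algebras with many generic
relations}, Glasgow Math. J. \textbf{51} (2009).

\bibitem{Snoeth}
A.~Smoktunowicz, \emph{Golod-Shafarevich algebras, free subalgebras and
Noetherian images}, arXiv:1207.6503.

\bibitem{Sgrowth}
A.~Smoktunowicz, \emph{Growth, entropy and commutativity of algebras
satisfying prescribed relations}, arXiv:1307.1839.

\bibitem{SB}
A.~Smoktunowicz and L.~Bartholdi, \emph{Images of Golod-Shafarevich
algebras with small growth}, arXiv:1108.4267.

\bibitem{Zelmanov}
E.~Zelmanov, \emph{Some open problems in the theory of infinite
dimensional algebras}, J. Korean Math. Soc. \textbf{44} (2007),
1185--1195.

\end{thebibliography}

\end{document}
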